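\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\title{Correlation Functions of the Macdonald Process Through Difference and Baxter Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

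\begin{abstract}
The correlation functions of the Schur process are given by the determinantal formula of Okounkov and Reshetikhin. In this paper we evaluate the multi-time correlation functions of the Macdonald process, for all $q, t \in (0, 1)$, in terms of convergent series of explicit contour integrals. The determinantal formula is recovered when $q = t$, and we show that the process is in general not determinantal when $q \ne t$. The proof writes the indicator of the event $\lambda_j = r$ as a product of two eigenvalues, one coming from the difference operators of Macdonald and Noumi and the other from a generalized Baxter operator. We also obtain a $(q, t)$-analogue of the Geronimo--Case--Borodin--Okounkov identity.
\end{abstract}

\section{Introduction}

\subsection{Background and Results}

We write $\mathbb{Y}$ for the set of {\itshape partitions}, that is, of weakly decreasing sequences $\lambda = (\lambda_1, \lambda_2, \ldots)$ of integers that are eventually zero. The sum of the entries of $\lambda$ is $|\lambda|$, the number of its nonzero entries is $\ell(\lambda)$, and its conjugate is $\lambda'$. By convention, $\lambda_0 = \infty$.

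Fix $q, t \in (0, 1)$ and put $\tau = t/q$. Let $(x)_k = (x; q)_k = \prod_{i = 0}^{k - 1} (1 - q^i x)$, and set
\begin{flalign*}
\phi(x) = \frac{(tx)_\infty}{(x)_\infty}; \qquad \psi(x) = \frac{(qx)_\infty}{(tx)_\infty}; \qquad \theta(x) = (x)_\infty (q/x)_\infty; \qquad c = \frac{(t)_\infty}{(q)_\infty}.
\end{flalign*}
For finite sets of variables $X$ and $Y$, the {\itshape Cauchy product} is the meromorphic function $\Pi(X; Y) = \prod_{x \in X} \prod_{y \in Y} \phi(xy)$. We write $X^{-1}$ for the set of reciprocals of the elements of $X$. The (skew) Macdonald functions with parameters $(q, t)$ are denoted by $P_{\lambda/\mu}$ and $Q_{\lambda/\mu}$, as in Chapter VI of \cite{Mac}.

Let $X^{(1)}, \ldots, X^{(m)}$ and $Y^{(1)}, \ldots, Y^{(m)}$ be finite sets of numbers in $[0, 1)$, with repetitions allowed. The {\itshape Macdonald process} \cite{BC, BCGS} is the probability measure $\mathbf{M}$ on $\mathbb{Y}^m \times \mathbb{Y}^{m - 1}$ given by $\mathbf{M}(\lambda, \mu) = \mathcal{W}(\lambda, \mu) / Z$, where $Z = \prod_{s \le s'} \Pi \big( X^{(s)}; Y^{(s')} \big)$ and
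\begin{flalign}
\label{weight}
\mathcal{W}(\lambda, \mu) = P_{\lambda^{(1)}} \big( X^{(1)} \big) \left( \prod_{s = 1}^{m - 1} Q_{\lambda^{(s)} / \mu^{(s)}} \big( Y^{(s)} \big) P_{\lambda^{(s + 1)} / \mu^{(s)}} \big( X^{(s + 1)} \big) \right) Q_{\lambda^{(m)}} \big( Y^{(m)} \big).
\end{flalign}
The case $m = 1$ is the {\itshape Macdonald measure}, and the case $q = t$ is the {\itshape Schur process} of \cite{OR}.

Following \cite{OR}, we attach to $\lambda$ the point configuration $\{ (s, \lambda^{(s)}_j - j) : 1 \le s \le m, \ j \ge 1 \}$. For a set $T = \{ (s_1, x_1), \ldots, (s_d, x_d) \}$, the {\itshape correlation function} $\rho_{\mathbf{M}}(T)$ is the probability that this configuration contains $T$. Sorting by the rows that produce the points of $T$ gives
\begin{flalign}
\label{labels}
\rho_{\mathbf{M}}(T) = \sum_{j_1, \ldots, j_d \ge 1} \mathbf{M} \Big[ \lambda^{(s_a)}_{j_a} = x_a + j_a \ \text{for} \ 1 \le a \le d \Big].
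\end{flalign}
Only finitely many terms are nonzero, because the lengths of the $\lambda^{(s)}$ are bounded.

For $q = t$, Okounkov and Reshetikhin \cite{OR} expressed $\rho_{\mathbf{M}}(T)$ as a determinant of double contour integrals. Aggarwal \cite{Agg} rederived their formula from the Macdonald difference operators, and he drew attention to the problem of finding the correlation functions for general $q$ and $t$. In this paper we evaluate each term of (\ref{labels}) for all $q, t \in (0, 1)$.

The answer involves two families of kernels, neither of which depends on the $X^{(s)}$ or $Y^{(s)}$. Let $z = (z_1, \ldots, z_N)$ and $w = (w_1, \ldots, w_N)$, and define
\begin{flalign*}
\Delta(w) = \prod_{i \ne l} \frac{1}{\phi(w_i / w_l)}; \qquad [dw] = \prod_{i = 1}^N \frac{dw_i}{2 \pi \mathrm{i} w_i}; \qquad d\fm_N(w) = \frac{\Delta(w) [dw]}{c^N N!}.
\end{flalign*}
All integrals will be over positively oriented circles centered at $0$, and an integral in no variables is the value of its integrand. Set
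\begin{flalign*}
\kappa_\alpha(\zeta) = \sum_{k \in \mathbb{Z}} \frac{\zeta^{k + 1}}{1 - \alpha q^k} \quad (q < |\zeta| < 1); \qquad \cI_v(z; w) = \det \left[ \frac{z_i}{z_i - w_l} - \frac{v \tau z_i}{z_i - \tau w_l} \right]_{i, l = 1}^N.
\end{flalign*}
For $j \ge 1$, the first kernel is
\begin{flalign}
\label{kernela}
\cA_N^{(j)}(z; w) = \frac{(-1)^{N + j} t^{\binom{j}{2}}}{N!^2 (q)_\infty^2} \Big( \theta(\alpha) \det \big[ \kappa_\alpha(w_l / z_i) \big]_{i, l = 1}^N \Big) \Big|_{\alpha = t^j} \ \frac{\partial \cI_v(z; w)}{\partial v} \Big|_{v = 1}.
\end{flalign}
The expression in parentheses is analytic in $\alpha \ne 0$, since the poles of the matrix at $\alpha \in q^{\mathbb{Z}}$ are simple and have residues of rank one. An {\itshape $\cA$-contour} with radii $R < R'$ is given by $|w_i| = R$ and $|z_i| = R'$, where $\max \{ 1, \tau \} < R'/R < q^{-1}$.

For $N \ge j \ge 0$, split $z$ into $z' = (z_1, \ldots, z_j)$ and $z'' = (z_{j + 1}, \ldots, z_N)$. The second kernel is
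\begin{flalign}
\label{kernelb}
\cB_N^{(j)}(z; w) & = \frac{\Delta(z') \Delta(z'') \Delta(w)}{c^{2N} j! (N - j)! N!} \Pi(w; z^{-1}) \Phi(w; z', z''), \\
\text{where} \quad \Phi(w; z', z'') & = \frac{\Pi(z''; w^{-1}) \Pi \big( w; (\tau z')^{-1} \big)}{\Pi \big( z''; (z')^{-1} \big) \Pi \big( z''; (\tau z')^{-1} \big)}. \nonumber
\end{flalign}
We put $\cB_N^{(j)} = 0$ if $N < j$. A {\itshape $\cB$-contour} with radii $R < R'$ is given by $|w_i| = R$, $|z_i''| = \sigma R$, and $|z_i'| = R'$, where $1 < \sigma < \min \{ q^{-1/2}, t^{-1/2} \}$, $R' \ge \sigma R$, and $R' > R / \tau$.

The parameters of the process enter only through the functions
\begin{flalign*}
F_s(z) = \frac{\prod_{k = 1}^s \Pi \big( X^{(k)}; \{ z \} \big)}{\prod_{k = s}^m \Pi \big( Y^{(k)}; \{ z^{-1} \} \big)}.
\end{flalign*}
Let $x_*$ and $y_*$ be the largest elements of $\{ 0 \} \cup \bigcup_s X^{(s)}$ and $\{ 0 \} \cup \bigcup_s Y^{(s)}$, respectively.

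\begin{thm}
\label{process}
Let $q, t \in (0, 1)$. Fix integers $1 \le s_1 \le \cdots \le s_d \le m$; $j_1, \ldots, j_d \ge 1$; and $r_1, \ldots, r_d \ge 0$. Let $E$ be the event that $\lambda^{(s_a)}_{j_a} = r_a$ for each $a \in [1, d]$. For $e \in [1, 2d]$, write $a = \lceil e/2 \rceil$, let $z^{(e)}$ and $w^{(e)}$ be sets of $N_e$ variables, and let $\cK_e$ be $\cA_{N_e}^{(j_a)}$ if $e$ is odd and $\cB_{N_e}^{(j_a)}$ if $e$ is even.

\begin{enumerate}
\item If $x_* y_* < \min \{ \tau, \tau^{-1} \}^d$, then
\begin{flalign}
\label{main}
\mathbf{M}[E] = \sum_{N_1 = 0}^\infty \cdots \sum_{N_{2d} = 0}^\infty \oint & \cdots \oint \prod_{1 \le e < f \le 2d} \frac{\Pi \big( z^{(f)}; (w^{(e)})^{-1} \big) \Pi \big( w^{(f)}; (z^{(e)})^{-1} \big)}{\Pi \big( z^{(f)}; (z^{(e)})^{-1} \big) \Pi \big( w^{(f)}; (w^{(e)})^{-1} \big)} \nonumber \\
& \times \prod_{e = 1}^{2d} \cK_e \big( z^{(e)}; w^{(e)} \big) \prod_{i = 1}^{N_e} \frac{F_{s_a} \big( z_i^{(e)} \big)}{F_{s_a} \big( w_i^{(e)} \big)} \Bigg( \frac{w_i^{(e)}}{z_i^{(e)}} \Bigg)^{r_a} [dz^{(e)}] [dw^{(e)}].
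\end{flalign}
Here $(z^{(e)}, w^{(e)})$ runs over an $\cA$-contour for odd $e$ and a $\cB$-contour for even $e$, with any radii $R_e < R_e'$ such that
\begin{flalign}
\label{radii}
y_* < R_{2d} < R_{2d}' < R_{2d - 1} < \cdots < R_2' < R_1 < R_1' < x_*^{-1}.
\end{flalign}
The sums are performed from the innermost outward, and each converges absolutely.

\item For arbitrary $x_*, y_* < 1$, let $Z_\varepsilon$ and $\mathcal{S}_\varepsilon$ denote $Z$ and the right side of (\ref{main}) after each $X^{(s)}$ is replaced by $\varepsilon X^{(s)}$, where $\varepsilon > 0$ is small. Then $Z_\varepsilon \mathcal{S}_\varepsilon$ is a convergent power series $\sum_k c_k \varepsilon^k$, and $\mathbf{M}[E] = Z^{-1} \sum_k c_k$.
\end{enumerate}
\end{thm}

\begin{rem}
The inequality in the first part is precisely the condition for radii satisfying (\ref{radii}) to exist, and it always holds when $q = t$. We do not claim that (\ref{main}) converges absolutely as a multiple series. We also do not study its asymptotics. The question in \cite{Agg} asks for expressions suited to asymptotic analysis, and whether (\ref{main}) can serve that purpose when $q \ne t$ remains open.
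\end{rem}

When $q = t$, the kernel $\cA_N^{(j)}$ vanishes unless $N = 1$, and the kernels $\cB_N^{(j)}$ are needed only to record the row indices. Leaving them out yields the main theorem of \cite{Agg}, first proved in \cite{OR}.

\begin{cor}
\label{schur}
If $q = t$, then $\rho_{\mathbf{M}}(T) = \det \big[ K(s_a, x_a; s_b, x_b) \big]_{a, b = 1}^d$, where
\begin{flalign*}
K(s, x; s', x') = \frac{1}{(2 \pi \mathrm{i})^2} \oint \oint \frac{F_s(z)}{F_{s'}(w)} \frac{w^{x'} z^{-x - 1}}{z - w} \, dw \, dz.
\end{flalign*}
Both radii lie in $(y_*, x_*^{-1})$, with $|z| > |w|$ if $s \le s'$ and $|z| < |w|$ otherwise.
\end{cor}

It was expected (see the introduction of \cite{BCGS}) that no such kernel exists when $q \ne t$. The next result confirms this for the configuration considered here.

\begin{prop}
\label{notdeterminantal}
Let $q \ne t$ and $m = 1$. For all $X^{(1)}, Y^{(1)} \in (0, 1)^2$ outside a proper algebraic subset, there is no matrix $K : \mathbb{Z} \times \mathbb{Z} \to \mathbb{C}$ whose principal minors are the correlation functions $\rho_{\mathbf{M}}$.
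\end{prop}

The kernels $\cB_N^{(0)}$ do not appear in (\ref{main}), but they lead to an identity of independent interest. Let $\widetilde{\fm}_r$ denote the measure $\fm_r$ with $q$ and $t$ interchanged.

\begin{thm}
\label{toeplitz}
Let $g(\xi) = \sum_{k \ne 0} g_k \xi^k$ be analytic near the unit circle, and put $F(z) = \exp \big( \sum_{k \ge 1} \frac{1 - t^k}{1 - q^k} (g_{-k} z^{-k} - g_k z^k) \big)$. For each integer $r \ge 0$,
\begin{flalign*}
\int \prod_{i = 1}^r e^{g(\xi_i)} d\widetilde{\fm}_r(\xi) & = \frac{(t; t)_\infty}{(q; q)_\infty} \exp \Bigg( \sum_{k = 1}^\infty \frac{1 - t^k}{1 - q^k} k g_k g_{-k} \Bigg) \\
& \quad \times \sum_{N = 0}^\infty \iint \Pi(z; w^{-1}) \Pi(w; z^{-1}) \prod_{i = 1}^N \frac{F(z_i) w_i^r}{F(w_i) z_i^r} \, d\fm_N(z) \, d\fm_N(w),
\end{flalign*}
where $|\xi_i| = |w_i| = 1$ and $|z_i| = \sigma$, for any $\sigma > 1$ sufficiently close to $1$.
\end{thm}

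At $q = t$ the left side is a Toeplitz determinant and the series is a Fredholm determinant, so Theorem \ref{toeplitz} becomes the identity of Geronimo--Case \cite{GC} and Borodin--Okounkov \cite{BO}.

Let us compare these results with earlier work. Besides the proofs in \cite{OR, Agg}, Corollary \ref{schur} has a proof by Borodin and Rains \cite{BR}, and Ghosal \cite{Gh} adapted the method of \cite{Agg} to the Pfaffian Schur process. For general $q$ and $t$, the known formulas concern averages of nonlocal observables. Borodin and Corwin \cite{BC} computed moments of the elementary symmetric functions of the numbers $q^{\lambda_i} t^{-i}$. Borodin, Corwin, Gorin, and Shakirov \cite{BCGS} extended this to several times, and they obtained a Fredholm determinant from Noumi's operator. Koshida \cite{Ko} treated these observables through free fields, while Gorin--Zhang \cite{GZ} and Ahn \cite{Ahn} used Negu\c{t}'s operators to handle power sums. Such averages determine the law of the process, but only implicitly. To our knowledge, Theorem \ref{process} is the first contour integral formula for its correlation functions at general $(q, t)$.

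We now outline the proof. The argument of \cite{Agg} varies the parameter of the difference operator, which is possible only because the Schur polynomials do not depend on it. We keep $q$ and $t$ fixed, and instead factor the indicator function as
\begin{flalign}
\label{factorization}
\mathbf{1}_{\lambda_j = r} = \fa_{j, r}(\lambda) \, \fb_{j, r}(\lambda).
\end{flalign}
The function $\fa_{j, r}$ comes from the eigenvalue of the product of the Macdonald and Noumi operators, continued analytically in the spectral parameter. The function $\fb_{j, r}$ is supported on the partitions with $\lambda_j \ge r \ge \lambda_{j + 1}$, and it is the eigenvalue of an integral operator with kernel $\Phi$. We expand each operator according to the number $N$ of variables that it moves, take its matrix elements on the torus, and let the number of remaining variables tend to infinity. The two resulting formulas can be iterated along the process.

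Several ingredients are borrowed. The computation in Lemma \ref{coefficient} is a variant of one used by Noumi and Sano \cite{NS} to prove their Wronski relation; $\cI_v$ is a determinant of Izergin type, and a shuffle algebra counterpart appears in \cite{GG}. For $j = 0$, our integral operator is the Baxter operator of Gerasimov, Lebedev, and Oblezin \cite{GLO}. The search for its extension to $j \ge 1$ was prompted by a theorem of Atai, Halln\"as, and Langmann \cite{AHL}, by which the norm of a super-Macdonald polynomial in $j + r$ variables is a product very similar to $\fb_{j, r}$, with the same support. The passage from the torus to infinitely many variables goes back to Section VI.9 of \cite{Mac}. Ramanujan's bilateral series $\kappa_\alpha$ was used for $q$-Whittaker measures by Imamura and Sasamoto \cite{IS}.

Section 2.1 collects facts about Macdonald polynomials and proves a limit theorem for their scalar product. Sections 2.2 and 2.3 give the series for $\fa_{j, r}$ and $\fb_{j, r}$. Section 3 proves (\ref{factorization}) and deduces the results stated above.

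\section{Observables of the Macdonald Measure}

\subsection{Macdonald Polynomials and Scalar Products}

The facts about $P_\lambda$ and $Q_\lambda$ that we quote without proof are from Chapter VI of \cite{Mac}. Below, $C$ denotes a constant that may change from line to line, but that does not depend on $N$, $n$, or the variables of integration. The same applies to the constants implicit in $O(N)$.

A {\itshape specialization} $A$ is a homomorphism from the algebra of symmetric functions to $\mathbb{C}$. It is given by arbitrary values $p_k(A)$ of the power sums, and each finite set of numbers defines one. We define $A \pm B$ and $\varepsilon A$ by $p_k(A \pm B) = p_k(A) \pm p_k(B)$ and $p_k(\varepsilon A) = \varepsilon^k p_k(A)$, and we put $\| A \| = \limsup_k |p_k(A)|^{1/k}$. If $\| A \| \| B \| < 1$, then the Cauchy identity states that
\begin{flalign}
\label{cauchy}
\sum_{\mu \in \mathbb{Y}} P_\mu(A) Q_\mu(B) = \exp \Bigg( \sum_{k = 1}^\infty \frac{1 - t^k}{1 - q^k} \frac{p_k(A) p_k(B)}{k} \Bigg).
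\end{flalign}
We denote this by $\Pi(A; B)$, which agrees with the earlier notation. Since $P_\mu$ is real and homogeneous and $Q_\mu$ is a positive multiple of it, the Cauchy--Schwarz inequality gives, for any $\sigma > 0$,
\begin{flalign}
\label{schwarz}
\sum_{\mu \in \mathbb{Y}} \big| P_\mu(A) Q_\mu(B) \big| \le \cG_\sigma(A; B) := \exp \Bigg( \sum_{k = 1}^\infty \frac{1 - t^k}{1 - q^k} \frac{\sigma^k |p_k(A)|^2 + \sigma^{-k} |p_k(B)|^2}{2k} \Bigg).
\end{flalign}

In $n$ variables, the rule $P_{\lambda + (1^n)}(w) = w_1 \cdots w_n P_\lambda(w)$ defines $P_\lambda$ for every {\itshape signature} $\lambda_1 \ge \cdots \ge \lambda_n$ in $\mathbb{Z}^n$. These form a basis of the symmetric Laurent polynomials, and $P_\lambda(w^{-1}) = P_{(-\lambda_n, \ldots, -\lambda_1)}(w)$. For partitions of length at most $n$, the orthogonality relation and norm formula (Section VI.9 of \cite{Mac} and its Example 1) read
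\begin{flalign}
\label{orthogonality}
\int P_\lambda(w) Q_\mu(w^{-1}) \, d\fm_n(w) = \mathbf{1}_{\lambda = \mu} \, \omega_n(\lambda), \quad \text{where} \quad \omega_n(\lambda) = \prod_{i = 1}^n \psi(q^{\lambda_i} t^{n - i}).
\end{flalign}
Here the $w_i$ run over one circle, of any radius. As $\log \psi(x) = O(x)$ on $[0, 1]$, the numbers $\omega_n(\lambda)$ lie between two positive constants depending only on $q$ and $t$. For fixed $\lambda$, they converge as $n \to \infty$ to $\omega = \prod_{k \ge 0} \psi(t^k) = (q; q)_\infty / (t; t)_\infty$.

Both of our series will be expansions in the functions
\begin{flalign*}
\cV_{A, \lambda}(z; w) = \frac{\Pi(A; z)}{\Pi(A; w)} P_\lambda(A + w^{-1} - z^{-1}),
\end{flalign*}
which arise through the following limit.

\begin{lem}
\label{limit}
Fix a partition $\lambda$, a specialization $A$, and numbers $1 < \sigma \le R' < \| A \|^{-1}$. For $z, w \in \mathbb{C}^N$ with $|w_i| = 1$ and $\sigma \le |z_i| \le R'$, let
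\begin{flalign*}
S_n(z; w) = \int_{|\xi_i| = 1} \frac{\Pi(A; z, \xi) P_\lambda(w^{-1}, \xi^{-1})}{\Pi(\xi; z^{-1}) \Pi(w; \xi^{-1})} \, d\fm_n(\xi).
\end{flalign*}
Then $|S_n(z; w)| \le C^{N + 1} \cG_\sigma(z^{-1}; w)$, and $\lim_{n \to \infty} S_n(z; w) = \omega \, \Pi(w; z^{-1}) \cV_{A, \lambda}(z; w)$.
\end{lem}

\begin{proof}
Let $B$ be a set of $\ell = \ell(\lambda)$ variables of modulus $1/2$. By (\ref{cauchy}) and (\ref{orthogonality}), we have $\omega_\ell(\lambda) P_\lambda(A') = \int \Pi(A'; B) P_\lambda(B^{-1}) \, d\fm_\ell(B)$ whenever $\| A' \| \le 1$. It is therefore enough to prove the lemma with $P_\lambda(\cdot)$ replaced by $\Pi(\cdot \, ; B)$, with a bound uniform in $B$.

The integrand then equals $\Pi(A; z) \Pi(B; w^{-1}) \Pi(A - z^{-1}; \xi) \Pi(B - w; \xi^{-1})$. Its last two factors are analytic in $\xi$ and $\xi^{-1}$, respectively, near the closed unit polydisc; here we use that $1 / \phi(x)$ is analytic for $|x| < t^{-1}$. Their homogeneous expansions thus converge uniformly, and (\ref{orthogonality}) gives
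\begin{flalign*}
S_n(z; w) = \Pi(A; z) \Pi(B; w^{-1}) \sum_{\ell(\mu) \le n} \omega_n(\mu) P_\mu(A - z^{-1}) Q_\mu(B - w).
\end{flalign*}
The prefactor is at most $C^N$. By (\ref{schwarz}), the sum of the absolute values of the terms is at most $C \cG_\sigma(A - z^{-1}; B - w)$. Expanding the squares and using $|p_k(z^{-1})| \le N \sigma^{-k}$, $|p_k(w)| \le N$, and $\sigma \| A \| < 1$, we bound this by $C^{N + 1} \cG_\sigma(z^{-1}; w)$. By dominated convergence, $S_n$ tends to
\begin{flalign*}
\omega \, \Pi(A; z) \Pi(B; w^{-1}) \Pi(A - z^{-1}; B - w) = \omega \, \Pi(w; z^{-1}) \frac{\Pi(A; z)}{\Pi(A; w)} \Pi(A + w^{-1} - z^{-1}; B),
\end{flalign*}
as required.
\end{proof}

\subsection{Macdonald and Noumi Difference Operators}

In this section we define $\fa_{j, r}$ and expand it in the $\cV_{A, \lambda}$. Let $x = (x_1, \ldots, x_n)$ and $V(x) = \prod_{i < l} (x_i - x_l)$. For $\nu \in \mathbb{Z}_{\ge 0}^n$, let $T^\nu$ be the substitution $x \mapsto q^\nu x = (q^{\nu_1} x_1, \ldots, q^{\nu_n} x_n)$. Identifying subsets $I \subseteq \{ 1, \ldots, n \}$ with their indicator vectors, the generating series of the Macdonald and Noumi operators are
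\begin{flalign*}
\mathsf{D}(u) = \sum_I (-u)^{|I|} \frac{V(t^I x)}{V(x)} T^I; \qquad \mathsf{H}(u) = \sum_\nu u^{|\nu|} \frac{V(q^\nu x)}{V(x)} h_\nu T^\nu, \quad h_\nu = \prod_{i, l = 1}^n \frac{(t x_i / x_l)_{\nu_i}}{(q x_i / x_l)_{\nu_i}}.
\end{flalign*}
On $P_\lambda(x)$ they have the eigenvalues $\prod_i (1 - u q^{\lambda_i} t^{n - i})$ and $\prod_i \phi(u q^{\lambda_i} t^{n - i})$, as power series in $u$; see Section VI.4 of \cite{Mac} and Section 5 of \cite{NS}. These relations extend to signatures, since conjugation by $x_1 \cdots x_n$ multiplies $u$ by $q$. Writing $\eta_i = q^{-\lambda_i} t^{i - 1}$, we therefore have
\begin{flalign}
\label{eigenvalue}
\mathsf{H}(u) \mathsf{D}(v \tau u) P_\lambda(x^{-1}) = P_\lambda(x^{-1}) \prod_{i = 1}^n (1 - v \tau u \eta_i) \phi(u \eta_i).
\end{flalign}
Write $\mathsf{H}(u) \mathsf{D}(v \tau u) = \sum_\nu u^{|\nu|} C_\nu T^\nu$. By symmetry, the next lemma determines all of the $C_\nu$.

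\begin{lem}
\label{coefficient}
Let $\nu = (\nu_1, \ldots, \nu_N, 0, \ldots, 0)$ with $\nu_1, \ldots, \nu_N \ge 1$. Write $x^{-1} = (w, \xi)$, where $w$ consists of the first $N$ variables, and put $z_i = q^{-\nu_i} w_i$. Then
\begin{flalign*}
\Delta(w, \xi) C_\nu = \frac{c^N \Delta(\xi) \, \cI_v(z; w)}{\Pi(w; z^{-1}) \Pi(\xi; z^{-1}) \Pi(w; \xi^{-1})}.
\end{flalign*}
\end{lem}

\begin{proof}
Let $y = q^\nu x$. Composing the two operators gives
\begin{flalign*}
C_\nu = \sum_{I \subseteq \{ 1, \ldots, N \}} (-v \tau)^{|I|} \frac{V(\tau^I y)}{V(x)} h_{\nu - I}.
\end{flalign*}
Fix $I$ and let $\zeta = \tau^I y$. Then $h_{\nu - I} = h_\nu \prod_{i \le N} \prod_{l \le n} (1 - y_i / x_l) / (1 - \zeta_i / x_l)$. Since $\zeta_l = x_l$ for $l > N$, the Cauchy determinant identity gives
\begin{flalign*}
\frac{V(\zeta)}{V(x)} \prod_{i \le N} \prod_{l \le n} \frac{1}{1 - \zeta_i / x_l} = \det \left[ \frac{1}{1 - \zeta_i / x_l} \right]_{i, l = 1}^N \prod_{i \le N} \prod_{l \ne i} \frac{1}{1 - x_i / x_l}.
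\end{flalign*}
By linearity in each row, the sum of these determinants with weights $(-v \tau)^{|I|}$ is $\cI_v(z; w)$. The remaining factors are
\begin{flalign*}
h_\nu \prod_{i \le N} \frac{\prod_l (1 - y_i / x_l)}{\prod_{l \ne i} (1 - x_i / x_l)} = c^N \prod_{i \le N} \frac{\prod_{l \ne i} \phi(x_i / x_l)}{\prod_l \phi(y_i / x_l)} = \frac{c^N \Pi(\xi; w^{-1})}{\Delta(w) \Pi(w; z^{-1}) \Pi(\xi; z^{-1})}.
\end{flalign*}
It remains to use the identity
\begin{flalign}
\label{split}
\Delta(w, \xi) = \frac{\Delta(w) \Delta(\xi)}{\Pi(\xi; w^{-1}) \Pi(w; \xi^{-1})},
\end{flalign}
which is immediate from the definition of $\Delta$.
\end{proof}

For a partition $\lambda$ and an integer $r \ge 0$, put $u = q^{r + 1} / \alpha$ and define
\begin{flalign*}
\cE(\alpha, v) = \prod_{i = 1}^\infty (1 - v \tau u \eta_i) \phi(u \eta_i) = \frac{1}{(u q^{-\lambda_1})_\infty} \prod_{i = 1}^\infty (1 - v \tau u \eta_i) \, (u t^i q^{-\lambda_i})_{\lambda_i - \lambda_{i + 1}}.
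\end{flalign*}
The second expression shows that $\theta(\alpha) \cE(\alpha, v)$ is jointly analytic in $\alpha \ne 0$, $v \in \mathbb{C}$, and $|t| < 1$. For $j \ge 1$, we may therefore define
\begin{flalign}
\label{definitiona}
\fa_{j, r}(\lambda) = \frac{(-1)^j t^{\binom{j}{2}}}{(q)_\infty^2} \, \frac{\partial}{\partial v} \big( \theta(\alpha) \cE(\alpha, v) \big) \Big|_{\alpha = t^j, \, v = 1},
\end{flalign}
and this is continuous in $t$.

\begin{prop}
\label{seriesa}
On an $\cA$-contour with radii $R < R'$, we have $\big| \cA_N^{(j)} \big| \le C^{N + 1} / N!$. If $A$ is a specialization with $R' \| A \| < 1$, then for each partition $\lambda$,
\begin{flalign*}
\fa_{j, r}(\lambda) P_\lambda(A) = \sum_{N = 0}^\infty \oint \oint \cA_N^{(j)}(z; w) \, \cV_{A, \lambda}(z; w) \prod_{i = 1}^N \frac{w_i^r}{z_i^r} \, [dz] [dw].
\end{flalign*}
\end{prop}

\begin{proof}
By rescaling $z$, $w$, and $A$, we may assume that $R = 1$. Hadamard's inequality bounds $\cI_v(z; w)$ by $C^N N^{N/2}$, for $|w_i| = 1$, $|z_i| \ge R'$, and bounded $v$. It gives the same bound for $\det [\kappa_\alpha(w_l / z_i)]$ on the contour, locally uniformly in $\alpha \in \mathbb{C}^* \setminus q^{\mathbb{Z}}$. After multiplication by $\theta(\alpha)$, the maximum principle extends this to all $\alpha \in \mathbb{C}^*$. Together with Cauchy's estimate in $v$, this proves the bound on $\cA_N^{(j)}$.

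Fix $k \ge 0$, and suppose for the moment that $\| A \| < q^{k + 1}$. Apply the coefficient of $u^k$ in $\mathsf{H}(u) \mathsf{D}(v \tau u)$ to $\Pi(A; x^{-1}) = \sum_\mu P_\mu(A) Q_\mu(x^{-1})$, and integrate against $P_\lambda(x) \, d\fm_n$ on the unit torus. For large $n$, Lemma \ref{coefficient}, (\ref{orthogonality}), and (\ref{eigenvalue}) give
\begin{flalign*}
\omega_n(\lambda) P_\lambda(A) \, [u^k] \prod_{i = 1}^n (1 - v \tau u \eta_i) \phi(u \eta_i) = \sum_{N = 0}^k \frac{1}{N!} \sum_{\nu \in \mathbb{Z}_{\ge 1}^N, \, |\nu| = k} \oint \frac{\cI_v(z; w) S_{n - N}(z; w)}{\Pi(w; z^{-1})} \bigg|_{z = q^{-\nu} w} [dw].
\end{flalign*}
Letting $n \to \infty$ and using Lemma \ref{limit}, we obtain
\begin{flalign}
\label{strings}
P_\lambda(A) \, [u^k] \, \cE = \sum_{N = 0}^k \frac{1}{N!} \sum_{\nu \in \mathbb{Z}_{\ge 1}^N, \, |\nu| = k} \oint (\cI_v \cV_{A, \lambda})(q^{-\nu} w; w) \, [dw].
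\end{flalign}

Now let $A$ be as in the proposition, and let $\cV^{[e]}$ be the coefficient of $\varepsilon^e$ in $\cV_{\varepsilon A, \lambda}$. It is a Laurent polynomial of degree at most $e$ in each $z_i$, and the absolute values of its coefficients sum to at most $C (N + 1)^{e + |\lambda|}$. Applying (\ref{strings}) to $\varepsilon A$ for small $\varepsilon$ shows that (\ref{strings}) holds for every $k$ once $P_\lambda(A)$ and $\cV_{A, \lambda}$ are replaced by $\mathbf{1}_{e = |\lambda|} P_\lambda(A)$ and $\cV^{[e]}$. If $|u| < q^e$, we may multiply by $u^k$ and sum over $k$, the convergence being absolute by the bounds above.

The sums over the $\nu_i$ can be turned into integrals. If $f(z) = \sum_{b \le e} f_b z^b$ is analytic for $|z| \ge R'$, $|w| = 1$, $|u| < q^e$, and $\alpha = q^{r + 1} / u \notin q^{\mathbb{Z}}$, then
\begin{flalign*}
\sum_{\nu = 1}^\infty u^\nu f(q^{-\nu} w) = - \sum_{b \le e} \frac{f_b w^b}{1 - \alpha q^{b - r - 1}} = - \oint_{|z| = R'} \frac{w^r}{z^r} \kappa_\alpha(w / z) f(z) \, [dz].
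\end{flalign*}
We apply this in each variable and symmetrize in $z$, noting that $\cI_v$ is antisymmetric and $\cV^{[e]}$ is symmetric. The result is
\begin{flalign}
\label{degree}
\mathbf{1}_{e = |\lambda|} P_\lambda(A) \cE(\alpha, v) = \sum_{N = 0}^\infty \frac{(-1)^N}{N!^2} \oint \oint \det \big[ \kappa_\alpha(w_l / z_i) \big] \cI_v(z; w) \cV^{[e]}(z; w) \prod_{i = 1}^N \frac{w_i^r}{z_i^r} \, [dz] [dw].
\end{flalign}
After multiplication by $\theta(\alpha)$, the series converges locally uniformly in $(\alpha, v) \in \mathbb{C}^* \times \mathbb{C}$, so the identity extends to that set. We then differentiate at $v = 1$ and set $\alpha = t^j$.

This shows that the two sides of the proposition, with $A$ replaced by $\varepsilon A$, have the same Taylor coefficients in $\varepsilon$. Both are analytic near the disc $|\varepsilon| \le 1$, since $|\cV_{\varepsilon A, \lambda}| \le C^{N + 1}$ there. Hence they agree at $\varepsilon = 1$.
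\end{proof}

\subsection{A Generalized Baxter Operator}

Let $n > j \ge 0$. For a symmetric Laurent polynomial $G$ in $n$ variables and $w \in (\mathbb{C}^*)^n$, define
\begin{flalign*}
(\mathsf{B}_j G)(w) = \iint \Phi(w; z', z'') G(z', z'') \, d\fm_j(z') \, d\fm_{n - j}(z''),
\end{flalign*}
where the $z_i'$ run over a sufficiently large circle and the $z_i''$ over a sufficiently small one.

\begin{prop}
\label{baxter}
For each signature $\lambda \in \mathbb{Z}^n$, the function $P_\lambda$ is an eigenfunction of $\mathsf{B}_j$ with eigenvalue
\begin{flalign*}
\mathbf{1}_{\lambda_j \ge 0 \ge \lambda_{j + 1}} \prod_{i = 1}^j \tau^{-\lambda_i} \psi(q^{\lambda_i} t^{j - i}) \prod_{i = j + 1}^n \psi(q^{-\lambda_i} t^{i - j - 1}),
\end{flalign*}
which is understood to be $0$ when the indicator vanishes.
\end{prop}

\begin{proof}
By continuity, we may assume that $t$ is transcendental over $\mathbb{Q}(q)$, so that the numbers $\sum_i q^{\mu_i} t^{n - i}$ are distinct for distinct $\mu \in \mathbb{Z}^n$.

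Put $k = \lambda_1 + \cdots + \lambda_j$, which is the largest total degree in $z'$ of a monomial of $P_\lambda(z', z'')$. Expand the numerator of $\Phi$ by (\ref{cauchy}), and expand the reciprocal of its denominator in powers of the $z_l'' / z_i'$. Only terms of total degree zero in both $z'$ and $z''$ survive the integration. Thus $\mathsf{B}_j P_\lambda$ is a finite linear combination of products
\begin{flalign}
\label{products}
P_\mu(w) P_\nu(w^{-1}), \quad \text{with} \quad \mu, \nu \in \mathbb{Y} \quad \text{and} \quad |\mu| \le k.
\end{flalign}
In particular, it is a symmetric Laurent polynomial.

Let $L_i(z) = \prod_{l \ne i} (t z_i - z_l) / (z_i - z_l)$, and let $T_i$ multiply the $i$th variable by $q$. The operators $D = \sum_i L_i(z) T_i$ and $\overline{D} = \sum_i L_i(z^{-1}) T_i^{-1}$ are diagonal in the basis $P_\lambda$, with simple spectra, and $\overline{D}_w \Pi(z; w^{-1}) = D_z \Pi(z; w^{-1})$ by (\ref{cauchy}). We claim that $\mathsf{B}_j$ commutes with $\overline{D}$. Let $\vartheta(x) = \phi(x) / \phi \big( (\tau x)^{-1} \big) = \theta(tx) / \theta(x)$. By (\ref{split}), with $z = (z', z'')$,
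\begin{flalign*}
\Omega := \Delta(z') \Delta(z'') \Phi = \Delta(z) \Pi(z; w^{-1}) \, \Xi, \quad \text{where} \quad \Xi = \prod_{i = 1}^j \frac{\prod_{l = 1}^{n - j} \vartheta(z_i' / z_l'')}{\prod_{l = 1}^n \vartheta(z_i' / w_l)}.
\end{flalign*}
Since $\vartheta(qx) = t^{-1} \vartheta(x)$, each of the substitutions $z_i' \mapsto q z_i'$, $z_l'' \mapsto q z_l''$, and $w_l \mapsto w_l / q$ multiplies $\Xi$ by the same number $t^j$. Hence $\overline{D}_w$ and $D_z$ also agree on $\Pi(z; w^{-1}) \Xi$. Combining this with the identity $L_i(z) \Delta(z) = T_i \big( L_i(z^{-1}) \Delta(z) \big)$, we get
\begin{flalign*}
\overline{D}_w \Omega = \sum_{i = 1}^n T_i \big( L_i(z^{-1}) \Omega \big),
\end{flalign*}
where $T_i$ acts on $z$. Integrate this against $G(z)$, and replace $z_i$ by $z_i / q$ in the $i$th term. This shrinks the contour of $z_i$ by the factor $q$, but the contour can be restored without crossing a pole. Indeed, if $z_l$ is in the same group as $z_i$, then the factor of $L_i(z^{-1}) \Omega$ coupling them is $\phi(z_i / z_l)^{-1} \phi(q z_l / z_i)^{-1}$, which is analytic for $q \le |z_i / z_l| \le 1$. The other factors are analytic because $z'$, $w$, and $z''$ are widely separated. This proves that $\overline{D} \mathsf{B}_j = \mathsf{B}_j \overline{D}$.

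Consequently $\mathsf{B}_j P_\lambda$ is a multiple of $P_\lambda$, and the eigenvalue is the coefficient of $w^\lambda$ in $\mathsf{B}_j P_\lambda$. This monomial can occur in (\ref{products}) only if $|\mu| \ge \sum_i \max \{ \lambda_i, 0 \}$. The latter sum is at least $k$, with equality exactly when $\lambda_j \ge 0 \ge \lambda_{j + 1}$. So the eigenvalue vanishes unless this condition holds.

Suppose that it holds. Then only the terms with $|\mu| = k$ matter. They come from replacing the denominator of $\Phi$ by $1$, and $P_\lambda(z', z'')$ by its component of degree $k$ in $z'$. Scaling $z'$ to infinity in the eigenvalue equation for $D$ shows that this component is an eigenfunction of $t^{n - j} D_{z'} + D_{z''}$ with eigenvalue $\sum_i q^{\lambda_i} t^{n - i}$. By our assumption on $t$, it equals $P_{\lambda^+}(z') P_{\lambda^-} \big( (z'')^{-1} \big)$, where $\lambda^+ = (\lambda_1, \ldots, \lambda_j)$ and $\lambda^- = (-\lambda_n, \ldots, -\lambda_{j + 1})$. By (\ref{orthogonality}), its contribution to $\mathsf{B}_j P_\lambda$ is
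\begin{flalign*}
\tau^{-k} \omega_j(\lambda^+) \omega_{n - j}(\lambda^-) P_{\lambda^+}(w) P_{\lambda^-}(w^{-1}).
\end{flalign*}
The coefficient of $w^\lambda$ in $P_{\lambda^+}(w) P_{\lambda^-}(w^{-1})$ is $1$, so the eigenvalue is as stated.
\end{proof}

For a partition $\lambda$ and integers $j, r \ge 0$, we now define
\begin{flalign}
\label{definitionb}
\fb_{j, r}(\lambda) = \mathbf{1}_{\lambda_j \ge r \ge \lambda_{j + 1}} \prod_{i = 1}^j \tau^{r - \lambda_i} \psi(q^{\lambda_i - r} t^{j - i}) \prod_{i = j + 1}^\infty \psi(q^{r - \lambda_i} t^{i - j - 1}).
\end{flalign}
Since $\log \psi(x) = O(x)$ on $[0, 1]$, we have, uniformly in $\lambda$,
\begin{flalign}
\label{growth}
0 \le \fb_{j, r}(\lambda) \le C \max \{ 1, \tau^{-1} \}^{|\lambda|}.
\end{flalign}

The kernel $\cB_N^{(j)}$ has on the order of $N^2$ factors and is not a determinant, so Hadamard's inequality is of no help with it. The following estimate takes its place.

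\begin{lem}
\label{decay}
Fix $j$ and a $\cB$-contour with $R = 1$. On this contour, for all $N \ge j$,
\begin{flalign*}
\big| \Delta(z') \Delta(z'') \Delta(w) \Phi(w; z', z'') \big| \, \cG_\sigma(z^{-1}; w) \le C^{N + 1} \sigma^{-N^2 / 2}.
\end{flalign*}
\end{lem}

\begin{proof}
There are $O(N)$ factors of $\Delta(z') \Phi$ that involve $z'$, and each is bounded, so we may discard them. Let $\gamma_k = (q^k - t^k) / (1 - q^k)$. Then $1 + \gamma_k = (1 - t^k) / (1 - q^k)$, and
\begin{flalign*}
\phi(x) = \frac{1}{1 - x} \exp \Bigg( \sum_{k = 1}^\infty \frac{\gamma_k x^k}{k} \Bigg) \quad \text{for} \quad |x| < \min \{ q^{-1}, t^{-1} \}.
\end{flalign*}
Put $a_k = p_k(z'' / \sigma)$, $b_k = p_k(w)$, and $U_k = |a_k|^2 + |b_k|^2$. For $|x| = 1$, we have $|1 - x| \le \sigma^{1/4} |1 - \sigma^{-1/2} x|$ and $|1 - \sigma x| = \sigma |1 - x / \sigma|$. It follows that
\begin{flalign*}
\log \big( \Delta(z'') \Delta(w) \big) & \le \frac{N^2}{2} \log \sigma - \sum_{k = 1}^\infty (\sigma^{-k/2} + \gamma_k) \frac{U_k}{k} + O(N); \\
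\log \big| \Pi(z''; w^{-1}) \big| & = - N^2 \log \sigma + \sum_{k = 1}^\infty (\sigma^{-k} + \gamma_k \sigma^k) \frac{\operatorname{Re} (a_k \overline{b_k})}{k} + O(N); \\
\log \cG_\sigma(z^{-1}; w) & = \sum_{k = 1}^\infty (1 + \gamma_k) \sigma^{-k} \frac{U_k}{2k} + O(N).
\end{flalign*}
In the last line, the contribution of $z'$ is $O(N)$ because $R' \ge \sigma$.

Since $\gamma_k \ge -t^k$ and $t \sigma^2 < 1$, the numbers $\sigma^{-k} + \gamma_k \sigma^k$ are positive. We may thus bound $\operatorname{Re} (a_k \overline{b_k})$ by $U_k / 2$. When the three lines are added, the coefficient of $U_k / 2k$ is
\begin{flalign*}
2 \sigma^{-k} - 2 \sigma^{-k/2} + \gamma_k (\sigma^k + \sigma^{-k} - 2) = \sigma^{-k} (\sigma^{k/2} - 1) \Big( \gamma_k (\sigma^k - 1) (\sigma^{k/2} + 1) - 2 \Big).
\end{flalign*}
This is negative, because $q \sigma^2 < 1$ implies $\gamma_k \le (q^{-k} - 1)^{-1} \le (\sigma^{2k} - 1)^{-1}$. The lemma follows.
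\end{proof}

\begin{prop}
\label{seriesb}
Let $j, r \ge 0$. On a $\cB$-contour with radii $R < R'$, we have $\big| \cB_N^{(j)} \big| \le C^{N + 1} \sigma^{-N^2 / 2}$. If $A$ is a specialization with $R' \| A \| < 1$, then for each partition $\lambda$,
\begin{flalign*}
\fb_{j, r}(\lambda) P_\lambda(A) = \sum_{N = 0}^\infty \oint \oint \cB_N^{(j)}(z; w) \, \cV_{A, \lambda}(z; w) \prod_{i = 1}^N \frac{w_i^r}{z_i^r} \, [dz] [dw].
\end{flalign*}
\end{prop}

\begin{proof}
Again we may take $R = 1$. The bound follows from Lemma \ref{decay}, since $|\Pi(w; z^{-1})| \le \cG_\sigma(z^{-1}; w)$ by (\ref{schwarz}).

Consider $\mathsf{B}_j G$ at $n$ distinct points of the unit circle. No pole is met in moving the circle of $z'$ to radius $R'$ and that of $z''$ to radius $\sigma^{-1}$. Now move the variables $z_i''$, one at a time, to radius $\sigma$. As $\sigma^2 < \min \{ q^{-1}, t^{-1} \}$, the only poles crossed are those at which $z_i''$ equals one of the $n$ points, say $\xi_1$. Since $(1 - x) \phi(x) \to c$ as $x \to 1$, such a pole contributes $c$ times the rest of the integrand at $z_i'' = \xi_1$. In this contribution the poles of the other $z_l''$ at $\xi_1$ are cancelled by zeros of $\Delta(z'')$, and no new poles appear in the annulus.

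Suppose that residues are taken at a set $\xi$ of $n - N$ of the points. Let $w$ denote the other $N$ points, and let $z = (z', z'')$ now denote the $N$ remaining integration variables. The factors coupling two elements of $\xi$ cancel, as do the factors $\Pi \big( \xi; (\tau z')^{-1} \big)$ and $\Pi(z''; \xi^{-1})$. The factors involving $\xi$ that are left multiply to $\Pi(\xi; w^{-1}) / \Pi(\xi; z^{-1})$. There are $(n - j)! / (N - j)!$ ways to assign integration variables to $\xi$, and this number, together with $c^{n - N}$, converts the normalization of $\fm_{n - j}$ into that of $\fm_{N - j}$. Therefore
\begin{flalign}
\label{residues}
\mathsf{B}_j G = \sum_{N = j}^n \sum_{(w, \xi)} \iint \Phi(w; z', z'') \frac{\Pi(\xi; w^{-1})}{\Pi(\xi; z^{-1})} G(z, \xi) \, d\fm_j(z') \, d\fm_{N - j}(z''),
\end{flalign}
where the inner sum is over the $\binom{n}{N}$ splittings of the points, $|z_i'| = R'$, and $|z_i''| = \sigma$.

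Let $\pi$ denote the product of the $n$ variables. We apply (\ref{residues}) to the homogeneous components of $G = \pi^{-r} \Pi(A; \cdot) = \sum_\mu P_\mu(A) \pi^{-r} Q_\mu$, whose sum converges uniformly on the contours, and we integrate against $\pi^r \overline{P_\lambda} \, d\fm_n$ on the unit torus. For large $n$, Proposition \ref{baxter}, (\ref{orthogonality}), and (\ref{split}) give
\begin{flalign*}
\omega_n(\lambda) \fb_{j, r}^{(n)}(\lambda) P_\lambda(A) = \sum_{N = j}^n \iiint \Phi(w; z', z'') S_{n - N}(z; w) \prod_{i = 1}^N \frac{w_i^r}{z_i^r} \, d\fm_j(z') \, d\fm_{N - j}(z'') \, d\fm_N(w),
\end{flalign*}
where $\fb_{j, r}^{(n)}$ is (\ref{definitionb}) with the product stopped at $i = n$. By Lemma \ref{limit} and Lemma \ref{decay}, the $N$th integrand (with respect to $[dz][dw]$) is at most $C^{N + 1} \sigma^{-N^2 / 2}$, uniformly in $n$. We may therefore let $n \to \infty$ by dominated convergence. Dividing by $\omega$ yields the proposition.
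\end{proof}

\section{Correlation Functions of the Macdonald Process}

\subsection{Factoring the Indicator Function}

\begin{prop}
\label{indicator}
For all integers $j \ge 1$ and $r \ge 0$ and each partition $\lambda$, we have $\fa_{j, r}(\lambda) \fb_{j, r}(\lambda) = \mathbf{1}_{\lambda_j = r}$.
\end{prop}

\begin{proof}
Both sides vanish unless $\lambda_j \ge r \ge \lambda_{j + 1}$, so assume this. By continuity in $t$, we may also assume that no nonzero power of $t$ lies in $q^{\mathbb{Z}}$. Put $\delta_i = \lambda_i - r$. At $\alpha = t^j$ we have $u \eta_i = q^{1 - \delta_i} t^{i - j - 1}$, and every factor of $\cE$ is finite because $\delta_{j + 1} \le 0$. The factor with $i = j$ is
\begin{flalign*}
(1 - v q^{-\delta_j}) \frac{(q^{1 - \delta_j})_\infty}{(q^{1 - \delta_j} / t)_\infty}.
\end{flalign*}
If $\lambda_j > r$, then it vanishes for all $v$, so $\fa_{j, r}(\lambda) = 0$.

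If $\lambda_j = r$, then this factor vanishes at $v = 1$, so the derivative in (\ref{definitiona}) must fall on it. Each other factor is evaluated at $v = 1$, where it equals $1 / \psi(q^{-\delta_i} t^{i - j - 1})$. We now multiply by (\ref{definitionb}), one index at a time. The factors with $i > j$ cancel. The index $i = j$ contributes $- \psi(1) (q)_\infty / (q/t)_\infty = - (q)_\infty^2 / \theta(t)$. Since $\theta(qx) = - \theta(x) / x$, the index $i = j - k$ with $k \ge 1$ contributes
\begin{flalign*}
\tau^{-\delta_i} \frac{\psi(q^{\delta_i} t^k)}{\psi(q^{-\delta_i} t^{-k - 1})} = \tau^{-\delta_i} \frac{\theta(q^{1 + \delta_i} t^k)}{\theta(q^{\delta_i} t^{k + 1})} = - t^{-k} \frac{\theta(t^k)}{\theta(t^{k + 1})},
\end{flalign*}
which does not depend on $\lambda$. The product of all of the contributions is $(-1)^j t^{-\binom{j}{2}} (q)_\infty^2 / \theta(t^j)$. This is the reciprocal of the remaining constant in (\ref{definitiona}).
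\end{proof}

\subsection{Proof of Theorem \ref{process}}
\label{iteration}

\begin{proof}[Proof of Theorem \ref{process}]
We begin with the first part. For $e \in [1, 2d]$ and $a = \lceil e/2 \rceil$, let $s(e) = s_a$, and let $f_e$ be $\fa_{j_a, r_a}(\lambda^{(s_a)})$ if $e$ is odd and $\fb_{j_a, r_a}(\lambda^{(s_a)})$ if $e$ is even. Put $s(2d + 1) = m$. For $e \le 2d + 1$, $s \le s(e)$, and a specialization $A$, define
\begin{flalign*}
\cT_{s, e}(A) = \sum f_e f_{e + 1} \cdots f_{2d} \, P_{\lambda^{(s)}}(A) \left( \prod_{k = s}^{m - 1} Q_{\lambda^{(k)} / \mu^{(k)}} \big( Y^{(k)} \big) P_{\lambda^{(k + 1)} / \mu^{(k)}} \big( X^{(k + 1)} \big) \right) Q_{\lambda^{(m)}} \big( Y^{(m)} \big),
\end{flalign*}
where the sum is over $\lambda^{(s)}, \mu^{(s)}, \ldots, \lambda^{(m)}$. For even $e$, we only use this with $s = s(e)$. By Proposition \ref{indicator}, $Z \, \mathbf{M}[E] = \cT_{1, 1} \big( X^{(1)} \big)$.

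Let us first control these sums. Put $\gamma = 1$ if $e$ is odd and $\gamma = \max \{ 1, \tau^{-1} \}$ if $e$ is even. By Proposition \ref{indicator} and (\ref{growth}), $|f_e \cdots f_{2d}| \le C \gamma^{|\lambda^{(s)}|}$. Let $Y$ be the union of $Y^{(s)}, \ldots, Y^{(m)}$, and let $\ell$ be its size. The factors following $P_{\lambda^{(s)}}(A)$ are nonnegative, and by the skew Cauchy identity their sum for fixed $\lambda^{(s)} = \lambda$ is a constant times $Q_\lambda(Y)$, which vanishes if $\ell(\lambda) > \ell$. Hence, if $\gamma y_* < \varrho < \| A \|^{-1}$, the sum of the absolute values of the terms of $\cT_{s, e}(A)$ is at most
\begin{flalign}
\label{absolute}
C \sum_{\ell(\lambda) \le \ell} |P_\lambda(A)| Q_\lambda(\gamma Y) \le C \Bigg( \sum_{\ell(\lambda) \le \ell} \varrho^{2 |\lambda|} \big| P_\lambda(A) Q_\lambda(A) \big| \Bigg)^{1/2} \le C \max_{|\xi| = \varrho} \big| \Pi(A; \{ \xi \}) \big|^\ell,
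\end{flalign}
with $C$ independent of $A$. The first inequality is Cauchy--Schwarz together with (\ref{cauchy}) for $\gamma Y / \varrho$. The second holds because, by (\ref{orthogonality}) and the lower bound on $\omega_\ell(\lambda)$, the sum in parentheses is at most $C \int_{|\xi_i| = \varrho} |\Pi(A; \xi)|^2 \, d\fm_\ell(\xi)$.

We use two recursions. The identities $\sum_\lambda P_\lambda(A) Q_{\lambda / \mu}(B) = \Pi(A; B) P_\mu(A)$ and $\sum_\mu P_\mu(A) P_{\lambda / \mu}(B) = P_\lambda(A + B)$ give
\begin{flalign}
\label{advance}
\cT_{s, e}(A) = \Pi \big( A; Y^{(s)} \big) \cT_{s + 1, e} \big( A + X^{(s + 1)} \big) \quad \text{for} \ s < s(e); \qquad \cT_{m, 2d + 1}(A) = \Pi \big( A; Y^{(m)} \big).
\end{flalign}
If $e \le 2d$, $s = s(e)$, and $R_e' \| A \| < 1$, then Proposition \ref{seriesa} or Proposition \ref{seriesb}, applied to $f_e P_{\lambda^{(s)}}(A)$, gives
\begin{flalign}
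\label{insert}
\cT_{s, e}(A) = \sum_{N_e = 0}^\infty \oint \oint \cK_e(z; w) \frac{\Pi(A; z)}{\Pi(A; w)} \cT_{s, e + 1}(A + w^{-1} - z^{-1}) \prod_{i = 1}^{N_e} \frac{w_i^{r_a}}{z_i^{r_a}} \, [dz] [dw].
\end{flalign}
To justify the interchange of summation and integration here, note that $\| A + w^{-1} - z^{-1} \| \le R_e^{-1}$. If $e$ is even, then $R_e > y_*$. If $e$ is odd, then $R_e > R_{e + 1}' > \max \{ 1, \tau^{-1} \} y_*$. In either case (\ref{absolute}) applies to $\cT_{s, e + 1}(A + w^{-1} - z^{-1})$ with some $\varrho < R_e$, and it gives the bound $C^{N_e + 1}$. Since $\cK_e$ decays faster than any exponential in $N_e$, Fubini's theorem applies.

Starting from $\cT_{1, 1} \big( X^{(1)} \big)$, apply (\ref{advance}) and (\ref{insert}) in turn. The argument of $\cT_{s, e}$ is always
\begin{flalign*}
A = X^{(1)} + \cdots + X^{(s)} + \sum_{f < e} \Big( \big( w^{(f)} \big)^{-1} - \big( z^{(f)} \big)^{-1} \Big),
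\end{flalign*}
so the condition $R_e' \| A \| < 1$ follows from (\ref{radii}). For fixed $N_1, \ldots, N_{e - 1}$, the series (\ref{insert}) converges absolutely and uniformly in the earlier variables, so it may be moved outside of their integrals.

It remains to collect the factors. The ratio $\Pi(A; z^{(e)}) / \Pi(A; w^{(e)})$ in (\ref{insert}) produces the numerator of $F_{s(e)}$, along with the factors of (\ref{main}) that couple the $e$th group of variables to the earlier groups. The factors $\Pi \big( A; Y^{(s)} \big)$ in (\ref{advance}), for $s = 1, \ldots, m$, produce $Z$ and the denominators of the $F_{s(e)}$. This proves (\ref{main}).

For the second part, replace each $X^{(s)}$ by $\varepsilon X^{(s)}$. The weights (\ref{weight}) are nonnegative and homogeneous, so their sum over $E$ is a power series $\sum_k c_k \varepsilon^k$ with $c_k \ge 0$ and $\sum_k c_k = Z \, \mathbf{M}[E]$. By the first part, it equals $Z_\varepsilon \mathcal{S}_\varepsilon$ for small $\varepsilon > 0$.
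\end{proof}

\subsection{Determinantal Structure}

\begin{proof}[Proof of Corollary \ref{schur}]
Let $q = t$. Then $\partial_v \cE(\alpha, 1) = \sum_i (1 - \alpha q^{\lambda_i - i - r})^{-1}$. The function $\theta(\alpha)$ vanishes at $\alpha = q^j$, and $\theta(\alpha) / (1 - \alpha q^{-j})$ tends there to $(-1)^j q^{-\binom{j}{2}} (q)_\infty^2$. Therefore $\fa_{j, r}(\lambda)$ is the indicator of the event that $\lambda_i - i = r - j$ for some $i$.

Order $T$ so that $s_1 \le \cdots \le s_d$, and choose $j_a \ge 1$ and $r_a \ge 0$ with $r_a - j_a = x_a$. Then $\rho_{\mathbf{M}}(T)$ is the expectation of $\prod_a \fa_{j_a, r_a}(\lambda^{(s_a)})$. The argument of Section \ref{iteration}, with $\gamma = 1$ throughout, evaluates it as (\ref{main}) with the even groups of variables omitted.

Since $\cI_v$ is divisible by $(1 - v)^N$, we have $\cA_N^{(j)} = 0$ for $N \ne 1$. The above limit also gives $\cA_1^{(j)}(z; w) = (w / z)^{1 - j} z / (z - w)$. Thus
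\begin{flalign*}
\rho_{\mathbf{M}}(T) = \frac{1}{(2 \pi \mathrm{i})^{2d}} \oint \cdots \oint \prod_{a < b} \frac{(z_a - z_b)(w_a - w_b)}{(z_a - w_b)(w_a - z_b)} \prod_{a = 1}^d \frac{F_{s_a}(z_a)}{F_{s_a}(w_a)} \frac{w_a^{x_a} z_a^{-x_a - 1}}{z_a - w_a} \, dw_a \, dz_a,
\end{flalign*}
where $|z_1| > |w_1| > \cdots > |z_d| > |w_d|$. By the Cauchy determinant identity, this is the determinant in the corollary, except that its $(a, b)$ entry has $|z| > |w|$ exactly when $a \le b$. The two prescriptions differ only if $a > b$ and $s_a = s_b$. In that case $x_a \ne x_b$, and exchanging the contours changes the entry by a multiple of $\oint z^{x_b - x_a - 1} dz = 0$.
\end{proof}

The next proof rests on the factorization of the Rayleigh differences of a determinant, which Al Ahmadieh and Vinzant \cite{AV} used to characterize determinantal polynomials.

\begin{proof}[Proof of Proposition \ref{notdeterminantal}]
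Write $X = X^{(1)}$ and $Y = Y^{(1)}$. Exactly two points of the configuration lie in $\mathbb{Z}_{\ge -2}$. For a set $U \subset \mathbb{Z}_{\ge -2}$ of size six, let $W$ be the symmetric matrix on $U$ with zero diagonal and with entries $P_\lambda(X) Q_\lambda(Y) > 0$ for $a > b$, where $\lambda = (a + 1, b + 2)$.

Suppose that a kernel $K$ exists. We claim that $\det W = 0$. Restrict $K$ to $U$, relabel $U$ as $\{ 1, \ldots, 6 \}$, and let $M = \mathrm{Id} + K (\operatorname{diag}(\zeta) - \mathrm{Id})$. Then $f = \det M$ is the expectation of the product of the $\zeta_a$ over the occupied sites of $U$. It has degree two, with quadratic part $Z^{-1} \sum_{a < b} W_{ab} \zeta_a \zeta_b$. Differentiating $\log f$ twice gives
\begin{flalign*}
\partial_1 f \, \partial_2 f - f \, \partial_1 \partial_2 f = \big( f M^{-1} K \big)_{12} \big( f M^{-1} K \big)_{21}.
\end{flalign*}
By Cramer's rule, both factors on the right are polynomials of degree at most one in each variable. The left side has total degree two and contains $\zeta_3^2$, so both factors have total degree one. The quadratic part of the left side thus has rank at most two. It is a nonzero multiple of the quadratic form of the Schur complement of the upper left $2 \times 2$ block of $W$. Hence $W$ has rank at most four, which proves the claim.

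It now suffices to find $U$ for which $\det W$ is a nonzero polynomial in $X$ and $Y$. We evaluate it at $X = Y = (1, -1)$. By (\ref{orthogonality}), the entry indexed by $\lambda$ becomes $\omega_2(\lambda) \chi_{\lambda_1 - \lambda_2}$, where $\chi_k = P_{(k)}(1, -1)^2 / n_k$ and $n_k = \int |P_{(k)}|^2 d\fm_2$. In two variables, the Pieri rule and (\ref{orthogonality}) give
\begin{flalign*}
(x_1 + x_2) P_{(k)} = P_{(k + 1)} + \beta_k x_1 x_2 P_{(k - 1)}; \quad n_k = \beta_k n_{k - 1}; \quad \beta_k = 1 - \frac{(q - t)(1 - t) q^{k - 1}}{(1 - t q^{k - 1})(1 - t q^k)}.
\end{flalign*}
So $\chi_k = 0$ for odd $k$, and $\chi_{2k} / \chi_{2k - 2} = \beta_{2k - 1} / \beta_{2k}$. Since $q \ne t$, the positive sequence $\beta_k$ is strictly monotone and tends to $1$ exponentially fast. Hence $\chi_{2k}$ has a positive limit $\chi_\infty \ne \chi_0$.

Take $U = \{ 2L, 2L + 1, 4L, 4L + 1, 6L, 6L + 1 \}$. Then $W$ only connects sites of opposite parity, so $- \det W$ is the square of a $3 \times 3$ determinant. As $L \to \infty$, the factors $\omega_2(\lambda)$ tend to $1$, and this determinant tends to $(\chi_0 - \chi_\infty)^2 (\chi_0 + 2 \chi_\infty) \ne 0$.
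\end{proof}

\subsection{Proof of Theorem \ref{toeplitz}}

\begin{proof}[Proof of Theorem \ref{toeplitz}]
Define $A$ and $B$ by $p_k(A) = - k g_k$ and $p_k(B) = - k g_{-k}$. Then $\| A \|, \| B \| < 1$ and $F(z) = \Pi(A; \{ z \}) / \Pi(B; \{ z^{-1} \})$. Take $j = 0$ and $R = 1$ in Proposition \ref{seriesb}. There are no variables $z'$ in this case, so its proof only requires $\sigma \| A \| < 1$. Multiplying by $Q_\lambda(\varepsilon B)$ and summing over $\lambda$ gives
\begin{flalign}
\label{coulomb}
\sum_{\lambda \in \mathbb{Y}} \fb_{0, r}(\lambda) P_\lambda(A) Q_\lambda(\varepsilon B) = \sum_{N = 0}^\infty \oint \oint \cB_N^{(0)}(z; w) \frac{\Pi(A; z)}{\Pi(A; w)} \Pi(A + w^{-1} - z^{-1}; \varepsilon B) \prod_{i = 1}^N \frac{w_i^r}{z_i^r} \, [dz] [dw]
\end{flalign}
as power series in $\varepsilon$. Both sides are analytic near the disc $|\varepsilon| \le 1$, by (\ref{schwarz}), the boundedness of $\fb_{0, r}$, and the decay of $\cB_N^{(0)}$. At $\varepsilon = 1$, the right side of (\ref{coulomb}) is $\omega$ times the right side of the theorem.

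On the other hand, the dual Cauchy identity (Section VI.5 of \cite{Mac}) states that $\sum_\lambda P_\lambda(A; q, t) P_{\lambda'}(-\xi; t, q) = \prod_i \exp \big( \sum_{k \ge 1} g_k \xi_i^k \big)$, and the same holds with $Q$ in place of $P$. Here $-\xi = (-\xi_1, \ldots, -\xi_r)$. Applying it to $A$ and to $B$, and using (\ref{orthogonality}) with $q$ and $t$ interchanged, we find that the left side of the theorem is $\sum_{\lambda_1 \le r} \widetilde{\omega}_r(\lambda') P_\lambda(A) Q_\lambda(B)$, where $\widetilde{\omega}_r$ is $\omega_r$ with $q$ and $t$ interchanged.

It remains to show that $\fb_{0, r}(\lambda) = \omega \, \widetilde{\omega}_r(\lambda')$ when $\lambda_1 \le r$. Sorting the monomials $q^a t^{i - 1}$, with $a \ge 0$ and $i \ge 1$, according to whether $a \ge r - \lambda_i$ gives
\begin{flalign*}
\frac{1}{1 - q} \sum_{i = 1}^\infty q^{r - \lambda_i} t^{i - 1} + \frac{1}{1 - t} \sum_{l = 1}^r t^{\lambda_l'} q^{r - l} = \frac{1}{(1 - q)(1 - t)}.
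\end{flalign*}
Replace $(q, t)$ by $(q^k, t^k)$, multiply by $(t^k - q^k) / k$, and sum over $k \ge 1$. Since $\log \psi(x) = \sum_k \frac{t^k - q^k}{1 - q^k} \frac{x^k}{k}$, the result is $\log \fb_{0, r}(\lambda) - \log \widetilde{\omega}_r(\lambda') = \log \omega$.
\end{proof}

\end{document}
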